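\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{question}{Question}

\begin{document}

\title[]{The smoothest average: \\a square wave suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kravitz and Steinerberger determined which averaging kernels $u$ on $\{-n,\dots,n\}$ make $f*u$ smoothest in the worst case over $f\in\ell^2(\mathbb{Z})$. For the first derivative, the best constant is $2/(2n+1)$ and only the constant kernel attains it. For the second derivative and kernels with nonnegative Fourier transform, the best constant is $4/(n+1)^2$ and only the triangle function attains it. We prove both theorems, with their equality cases, by taking $f$ to be a square wave and applying the Cauchy--Schwarz Inequality. This needs neither the Plancherel Identity nor any extremal property of polynomials. We also prove the companion theorem on polynomials in a few lines, using one alternating sum.
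\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{A signal that is hard to smooth}
Suppose we remove noise from a signal $f:\mathbb{Z}\to\mathbb{C}$ by taking a moving average $f*u$. The weights are given by a \emph{kernel}, by which we mean a function $u:\mathbb{Z}\to\mathbb{C}$ that vanishes outside $\{-n,\dots,n\}$ and satisfies $\sum_k u(k)=1$. Write $(\nabla f)(k)=f(k+1)-f(k)$ and $\Delta=\nabla^2$, and let $\|\cdot\|$ denote the norm of $\ell^2(\mathbb{Z})$. The roughness that can survive the averaging is measured by
$$M(u)=\sup_{0\neq f\in\ell^2(\mathbb{Z})}\frac{\|\nabla(f*u)\|}{\|f\|}
\qquad\text{and}\qquad
L(u)=\sup_{0\neq f\in\ell^2(\mathbb{Z})}\frac{\|\Delta(f*u)\|}{\|f\|}.$$
Kravitz and Steinerberger \cite{KS}, following work of Steinerberger \cite{St} on the real line, found sharp lower bounds for these quantities. Their argument produces a bad signal $f$ separately for each $u$, by concentrating $\widehat f$ where a Fourier multiplier is largest. One might hope to do without this step.

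\begin{question}
Is there an explicit signal that is hard to smooth for all kernels at once?
\end{question}

\noindent The answer is a long square wave. Let $f$ alternate between $1$ and $-1$ on blocks of length $N=2n+1$. At the center of a block the kernel sees only that block, so $f*u=\pm1$ there, whatever $u$ may be. Hence $f*u$ has to travel between $1$ and $-1$ every $N$ steps, and the cheapest way of doing so is in equal steps of size $2/N$. This is the sharp constant. The same observation, applied to $\nabla(f*u)$ with blocks of length $n+1$, handles the second derivative.

\subsection{Two sharp inequalities}
The following are Theorems~1 and~2 of \cite{KS}. There the kernel is real and symmetric; we need neither assumption.

\begin{theorem}\label{thm:first}
Every kernel $u$ satisfies
$$M(u)\geq\frac{2}{2n+1}.$$
Equality holds exactly when $u(k)=1/(2n+1)$ for all $|k|\leq n$.
\end{theorem}

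\begin{theorem}\label{thm:second}
Every kernel $u$ whose Fourier transform $\widehat u(\xi)=\sum_k u(k)e^{-ik\xi}$ is nonnegative satisfies
$$L(u)\geq\frac{4}{(n+1)^2}.$$
Equality holds exactly when $u(k)=(n+1-|k|)/(n+1)^2$ for all $|k|\leq n$.
\end{theorem}

\noindent The proof in \cite{KS} expresses $M(u)$ and $L(u)$ as multiplier norms, substitutes $x=\cos\xi$, and solves the resulting polynomial problem by equioscillation. Gait\'an, Garz\'on and Madrid \cite{GGM} recently gave a second proof of the two inequalities. They also pass to multiplier norms, and then invoke a Bernstein-type theorem for self-inversive polynomials (for $M$) and the Fej\'er--Riesz and Erd\H{o}s--Lax theorems (for $L$). In multiplier form, the first inequality also follows from a theorem of Rahman and Mohammad \cite{RM} on polynomials with a prescribed zero.

We use none of these tools. Theorem~\ref{thm:first} takes one evaluation and one application of Cauchy--Schwarz, and the same computation gives the stability estimate
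\begin{equation}\label{eq:stable}
M(u)^2\geq\frac{4}{(2n+1)^2}+\frac{4}{2n+1}\sum_{k=-n}^{n}\Big|u(k)-\frac{1}{2n+1}\Big|^2.
\end{equation}
Theorem~\ref{thm:second} needs one more ingredient, Fej\'er's inequality $\widehat u(0)\leq(n+1)u(0)$ from \cite{Fe}, whose classical one-line proof we include. Square waves are familiar extremal functions in approximation theory (in the Bohr--Favard inequality, for example), but we have not seen them applied to this problem.

\subsection{Polynomial extremizers}
The two inequalities are derived in \cite{KS} from a pair of statements about polynomials, Theorems~4 and~5 of that paper, the first of which is its central result. We no longer need them for that purpose, but they too have a shorter proof. Since $\cos k\xi=T_k(\cos\xi)$ for a polynomial $T_k$ of degree $k$, the formulas
\begin{equation}\label{eq:gh}
g_n(\cos\xi)=\frac{1}{(n+1)^2}\bigg|\sum_{k=0}^{n}e^{ik\xi}\bigg|^2,
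\qquad
h_n(\cos\xi)=\frac{1}{2n+1}\sum_{k=-n}^{n}e^{ik\xi}
\end{equation}
define real polynomials of degree $n$. Visibly $g_n(1)=h_n(1)=1$ and $h_n^2=g_{2n}$, and $g_n\geq0$ on $[-1,1]$. Summing the geometric series gives
\begin{equation}\label{eq:g}
(1-\cos\xi)\,g_n(\cos\xi)=\frac{1-\cos((n+1)\xi)}{(n+1)^2},
\end{equation}
so these are the polynomials called $g_n$ and $h_n$ in \cite{KS}.

\begin{theorem}\label{thm:poly}
If a real polynomial $p$ has $\deg p\leq n$, $p(1)=1$ and $p\geq0$ on $[-1,1]$, then
$$\max_{-1\leq x\leq1}(1-x)p(x)\geq\frac{2}{(n+1)^2}.$$
Equality holds exactly when $p=g_n$.
\end{theorem}

\begin{theorem}\label{thm:square}
If a real polynomial $p$ has $\deg p\leq n$ and $p(1)=1$, then
$$\max_{-1\leq x\leq1}(1-x)p(x)^2\geq\frac{2}{(2n+1)^2}.$$
Equality holds exactly when $p=h_n$.
\end{theorem}

\noindent The inequality in Theorem~\ref{thm:poly} can also be read off from A.~A.~Markov's bound for the derivative of a polynomial, which we do not use. As in \cite{KS}, we compare $p$ with $g_n$ at the points where \eqref{eq:g} is extremal, and we obtain Theorem~\ref{thm:square} by squaring. What disappears is the count of sign changes, together with the care it requires when $p-g_n$ vanishes at one of these points. In its place we use a classical orthogonality relation, in the spirit of M.~Riesz's proof \cite{Rz} of Bernstein's inequality.

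\subsection{Open problems}
Richardson \cite{Ri} minimized $L(u)$ with no sign condition on $\widehat u$, and \cite{GGM} settles the third derivative, as well as the fourth and sixth when $\widehat u\geq0$. These results rest on Chebyshev and Zolotarev polynomials, and our argument does not recover them. It would be interesting to find simple test signals for them. We have also not considered the continuous problem studied in \cite{KS,St}.

\section{Proofs}
Section~\ref{sec:poly} contains the proofs of Theorems~\ref{thm:poly} and~\ref{thm:square}. Section~\ref{sec:wave} contains the proofs of Theorems~\ref{thm:first} and~\ref{thm:second}, and does not depend on Section~\ref{sec:poly}.

\subsection{An alternating sum}\label{sec:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put $N=n+1$. By \eqref{eq:g}, the maximum equals $2/N^2$ for $p=g_n$. It therefore suffices to assume that $(1-x)p(x)\leq2/N^2$ on $[-1,1]$ and to deduce that $p=g_n$.

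Let $x_j=\cos(\pi j/N)$. The function $(p-g_n)(\cos\xi)$ is a linear combination of the $e^{ik\xi}$ with $|k|<N$. For such $k$, the number $-e^{i\pi k/N}$ is a $2N$-th root of unity other than $1$, so its first $2N$ powers sum to zero. Hence
$$\sum_{j=0}^{2N-1}(-1)^j\big(p(x_j)-g_n(x_j)\big)=0.$$
No term of this sum is negative. Indeed, the term $j=0$ is zero; for the other even $j$, \eqref{eq:g} gives $g_n(x_j)=0\leq p(x_j)$; and for odd $j$, it gives $(1-x_j)g_n(x_j)=2/N^2\geq(1-x_j)p(x_j)$. So every term is zero. Thus $p$ and $g_n$ agree at the $n+2$ distinct points $x_0,\dots,x_N$, and $p=g_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Apply Theorem~\ref{thm:poly} to $p^2$, with $2n$ in place of $n$. Equality means that $p^2=g_{2n}=h_n^2$, and since $p(1)=h_n(1)=1$, this means that $p=h_n$.
\end{proof}

\subsection{The square wave}\label{sec:wave}
We use Cauchy--Schwarz in its exact form: complex numbers $a_1,\dots,a_N$ with sum $s$ satisfy
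\begin{equation}\label{eq:cs}
\sum_{k=1}^N|a_k|^2=\frac{|s|^2}{N}+\sum_{k=1}^N\Big|a_k-\frac sN\Big|^2.
\end{equation}
Given a block length $N$ and an integer $m\geq3$, define the square wave $f_m$ by
$$f_m(k)=(-1)^j\qquad\text{for } jN<k\leq(j+1)N \text{ and } 0\leq j<m,$$
and $f_m(k)=0$ elsewhere. Then $\|f_m\|^2=mN$. The derivative $\nabla f_m$ is supported on the jumps $0,N,\dots,mN$, so the identity $\nabla(f_m*u)=(\nabla f_m)*u$ reads
\begin{equation}\label{eq:wave}
\nabla(f_m*u)(k)=\sum_{j=0}^{m}(-1)^jc_j\,u(k-jN),\qquad(c_0,\dots,c_m)=(1,2,\dots,2,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Take $N=2n+1$. The translates of $u$ in \eqref{eq:wave} have disjoint supports, so $\|\nabla(f_m*u)\|^2=(4m-2)\|u\|^2$. Dividing by $mN$, letting $m\to\infty$ and using \eqref{eq:cs}, we get
$$M(u)^2\geq\frac4N\|u\|^2=\frac{4}{N^2}+\frac4N\sum_{k=-n}^{n}\Big|u(k)-\frac1N\Big|^2,$$
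which is \eqref{eq:stable}. Thus $M(u)\geq2/N$, strictly unless $u$ is the constant kernel. For that kernel,
$$\nabla(f*u)(k)=\frac{f(k+n+1)-f(k-n)}{N}$$
for every $f$, so $M(u)\leq2/N$ by the Triangle Inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Take $N=n+1$. Averaging over the $N$-th roots of unity gives
\begin{equation}\label{eq:roots}
u(k)+u(k-N)=\frac1N\sum_{j=0}^{N-1}\widehat u\Big(\frac{2\pi j}{N}\Big)e^{2\pi ijk/N}\qquad(0\leq k<N).
\end{equation}
Since $\widehat u\geq0$ and $\widehat u(0)=1$, the case $k=0$ yields Fej\'er's inequality $u(0)\geq1/N$.

Now put $w(k)=u(k)-u(k-N)$, so that $w(0)=u(0)$ and $w(N)=-u(0)$. Between two consecutive jumps, only two translates contribute to \eqref{eq:wave}:
$$\nabla(f_m*u)(jN+k)=2(-1)^jw(k)\qquad(1\leq j\leq m-2,\ \ 0\leq k\leq N).$$
Taking differences in $k$ gives $\|\Delta(f_m*u)\|^2\geq4(m-2)\sum_{k=0}^{N-1}|\nabla w(k)|^2$. As before, we divide by $mN$, let $m\to\infty$ and use \eqref{eq:cs}:
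$$L(u)^2\geq\frac4N\sum_{k=0}^{N-1}|\nabla w(k)|^2\geq\frac{4}{N^2}|w(N)-w(0)|^2=\frac{16\,u(0)^2}{N^2}\geq\frac{16}{N^4}.$$

Suppose that equality holds throughout. Then $u(0)=1/N$, which forces every term of \eqref{eq:roots} with $j\neq0$ to vanish. Moreover, by \eqref{eq:cs}, $w$ goes from $1/N$ to $-1/N$ in equal steps. For $0\leq k<N$, these two facts say that
$$u(k)+u(k-N)=\frac1N\qquad\text{and}\qquad u(k)-u(k-N)=\frac{N-2k}{N^2}.$$
Adding and subtracting, we find that $u(k)=(N-|k|)/N^2$ for $|k|\leq n$.

Conversely, this triangle function has the nonnegative Fourier transform $\widehat u(\xi)=N^{-2}\big|\sum_{k=0}^ne^{ik\xi}\big|^2$. Its slope changes only at $0$ and $\pm N$, and so
$$\Delta(f*u)(k-1)=\frac{f(k+N)-2f(k)+f(k-N)}{N^2}$$
for every $f$. The Triangle Inequality gives $L(u)\leq4/N^2$.
\end{proof}

\end{document}
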